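\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}

\title[Bojanov's problem for derivatives of polynomials]{Bojanov's majorization problem for derivatives of polynomials on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Bojanov's problem on the integral form of V.~Markov's inequality. Among all real polynomials $P$ of degree at most $n$ with $|P|\le 1$ on $[-1,1]$, the Chebyshev polynomial maximizes $\int_{-1}^1\Phi(|P^{(k)}|)$, for every order $k$ and every non-decreasing convex function $\Phi$. This was known for $k=1$, for $n\le 4$, and under restrictions on the polynomial.

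After a change of variable, the zeros of $P^{(k)}$ become a system of nodes, and $P^{(k)}$ is dominated, arc by arc, by a sum of translates of different concave kernels. The equioscillating node system turns out to be extremal. As an application we obtain the best constant in $\|P^{(k)}\|_{L^q}\le C\|P\|_{L^\infty}$ for all $k$ and all $q\ge1$.

MSC2010 Primary: 41A17. Secondary: 41A44, 26D05, 41A50.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with an extremal property of the Chebyshev polynomials $T_n(\cos\theta)=\cos n\theta$. We write $\PP_n$ for the space of \emph{real} polynomials of degree at most $n$, and $\|\cdot\|$ for the supremum norm over $[-1,1]$. The story begins with the following result from 1892, see \cite{Markov}, and \cite{Shadrin} for an account of its many proofs.

\begin{thm}[V.~Markov]\label{th:markov}
If $1\le k\le n$, $P\in\PP_n$ and $\|P\|\le1$, then $\|P^{(k)}\|\le\|T_n^{(k)}\|$.
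\end{thm}

In 1939 Erd\H os \cite{Erdos} found the longest graph among bounded trigonometric polynomials of a given degree, and conjectured that in the algebraic case the longest graph is that of $T_n$. This was confirmed by Kristiansen \cite{Kristiansen} and by Bojanov \cite{BojanovLongest}. Bojanov went on to the $L^q$ norms of $P'$ in \cite{BojanovMarkov}, and then to arbitrary convex means, see his survey \cite{BojanovSurvey}.

\begin{thm}[Bojanov]\label{th:bojanov}
Let $\Phi:[0,\infty)\to\RR$ be non-decreasing and convex. If $P\in\PP_n$ and $\|P\|\le 1$, then $\int_{-1}^1\Phi(|P'|)\le\int_{-1}^1\Phi(|T_n'|)$.
\end{thm}

\emph{Bojanov's problem} asks for the common generalization of these two theorems: is it true that
\begin{equation}\label{eq:main}
\int_{-1}^1\Phi\bigl(|P^{(k)}(x)|\bigr)\,dx\le\int_{-1}^1\Phi\bigl(|T_n^{(k)}(x)|\bigr)\,dx
\end{equation}
for \emph{every} $k$? In other words, is $|P^{(k)}|$ weakly majorized by $|T_n^{(k)}|$? The closest earlier result for general $n$ and $k$ is from \cite{BR}.

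\begin{thm}[Bojanov, Rahman]\label{th:BR}
Inequality \eqref{eq:main} holds for all $1\le k\le n$ and all $\Phi$ as above, if $\|P\|\le1$ and $P\in\PP_n$ has $n$ zeros in $[-1,1]$.
\end{thm}

For $k=2$, Avvakumova \cite{Avvakumova} enlarged this class of polynomials. Very recently Zavalani \cite{Zavalani} settled the case $n=4$, $k=2$, so that \eqref{eq:main} is known without restrictions for $n\le 4$. To our knowledge the problem has remained open beyond these cases. The difficulty is that a polynomial with few oscillations is free to place them near the endpoints, where derivatives can be large.

\medskip
We show that the answer is affirmative, and that the inequality even holds on each half of the interval separately. The result is stated again, in a more concise form, as Theorem \ref{thm:concise}, and is proved in Section \ref{sec:summary}.

\begin{thm}\label{thm:main}
Let $1\le k\le n$, let $P\in\PP_n$ satisfy $\|P\|\le1$, and let $\Phi:[0,\infty)\to\RR$ be non-decreasing and convex. Then the following hold.
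\begin{abc}
\item Inequality \eqref{eq:main} is true.
\item For every $b\in(-1,0]$ we have
\[
\int_{-1}^b\Phi\bigl(|P^{(k)}(x)|\bigr)\,dx\le\int_{-1}^b\Phi\bigl(|T_n^{(k)}(x)|\bigr)\,dx,
\]
and the same is true for the integrals over $[-b,1]$.
\item If $\Phi$ is strictly increasing, then equality in \eqref{eq:main} occurs only for $P=\pm T_n$.
\end{abc}
\end{thm}

The plan of the proof has a parallel in the work of Farkas, Nagy and R\'ev\'esz \cite{FNR} on sums of translates. There a polynomial is replaced by a system of nodes, each carrying a concave kernel, and the kernels are allowed to be \emph{different}. The resulting sum is examined on each arc between consecutive nodes, and the extremal system is recognized by \emph{equioscillation}. Together with the substitution $x=\cos t$, this gave them an extension of another result of Bojanov, on polynomials with zeros of prescribed multiplicities.

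Our functional is an integral rather than a maximum, so none of the theorems of \cite{FNR} applies directly, but the scheme is similar. We replace the cosine substitution by one adapted to the order $k$, under which $T_n^{(k)}$, divided by its envelope, becomes an equioscillating sine wave. The nodes are the zeros of $P^{(k)}$. To each of them we attach a kernel determined by the length of the next arc. We prove first that $P^{(k)}$ is dominated by this sum of translates, and second that no node system does better than the equidistant one. Most of the work goes into the arcs that are longer than those of $T_n^{(k)}$, where we slide a kernel along the arc and control the effect of this perturbation.

Two debts have to be recorded. The envelopes, and the pointwise estimates in which they appear (Lemmas \ref{lem:envelope} and \ref{lem:ellipse}), are essentially those of Schaeffer and Duffin \cite{SD}. We include short proofs. Comparing a function with an equioscillating one, arch by arch, goes back in the translation invariant setting to Erd\H os \cite{Erdos}, and was developed by Bojanov and Naidenov \cite{BN} for classes of differentiable functions on the line. Theorems \ref{th:markov}, \ref{th:bojanov} and \ref{th:BR} are not used below.

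\medskip
Section \ref{sec:setting} introduces the change of variable and the sums of translates. Monotonicity properties of the envelopes are collected in Section \ref{sec:monotone}, and pointwise estimates in Section \ref{sec:pointwise}. The extremal problem for the nodes is solved in Section \ref{sec:nodes}. Sections \ref{sec:centre} and \ref{sec:arc} deal with a single arc. The pieces are put together in Section \ref{sec:summary}, and Section \ref{sec:appl} contains applications.

\section{The setting of the problem}\label{sec:setting}

In this section we define the functions with which a polynomial will be compared, and the node system associated with it.

Fix $1\le k\le n$. For $x\in(-1,1)$ we write $s:=1-x^2$ and $x=-\cos\theta$ with $\theta\in(0,\pi)$, and we put
\[
E_0(x):=\ue^{in\theta},\qquad E_j:=E_0^{(j)},\qquad D_j:=|E_j|,\qquad \omega_j:=\im\bigl(\overline{E_j}E_{j+1}\bigr).
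\]
Thus $\re E_j=(-1)^nT_n^{(j)}$. Differentiating Chebyshev's equation gives
\begin{equation}\label{eq:ode}
sE_{j+2}-(2j+1)xE_{j+1}+(n^2-j^2)E_j=0 .
\end{equation}
We have $\omega_0=ns^{-1/2}$, and \eqref{eq:ode} yields
\begin{equation}\label{eq:wronski}
s\,\omega_{j+1}=(n^2-j^2)\,\omega_j .
\end{equation}
Hence, for $0\le j\le n$, the function $\omega_j$ is a positive multiple of $s^{-j-1/2}$. In particular $D_j>0$, and any continuous argument $\ph_j$ of $E_j$ satisfies $\ph_j'=\omega_j/D_j^2>0$. We also set $L_j:=-D_j'/D_j$.

\begin{lemma}[Schaeffer, Duffin]\label{lem:envelope}
We have $D_0=1$, and for $1\le j\le n$
\[
D_j^2=\sum_{i=j}^{2j-1}c_{j,i}\,s^{-i}\qquad\text{with constants } c_{j,i}\ge0 .
\]
\end{lemma}
\begin{proof}
Clearly $D_1^2=n^2/s$. Multiply \eqref{eq:ode} by $2s^{2j}\overline{E_{j+1}}$ and take real parts to get
\[
\bigl(s^{2j+1}D_{j+1}^2\bigr)'=-(n^2-j^2)s^{2j}\bigl(D_j^2\bigr)'.
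\]
If the assertion holds for some $j<n$, integration gives
\[
s^{2j+1}D_{j+1}^2=C+(n^2-j^2)\sum_{i=j}^{2j-1}\frac{i\,c_{j,i}}{2j-i}\,s^{2j-i}.
\]
Letting $x\to1$ we see that $C\ge0$, which completes the induction.
\end{proof}

We abbreviate $D:=D_k$ and $L:=L_k$. The polynomial $\re E_k$ has no zero near $\pm1$, while $D\to\infty$ there. So $\ph_k$ has finite limits at $\pm1$, both congruent to $\pi/2$ modulo $\pi$. We define the \emph{phase} $\ph:=\ph_k-\ph_k(-1)$. Then
\begin{equation}\label{eq:Tphase}
\ph(-1)=0,\qquad |T_n^{(k)}|=D\,|\sin\ph| .
\end{equation}
Since $\ph'$ is even and $T_n^{(k)}$ has $n-k$ zeros in $(-1,1)$, we have $\ph(0)=(n-k+1)\pi/2$.

\medskip
By symmetry it will suffice to work on $(-1,0]$. There $D_{k-1}'\le0$, so
\[
\Omega:=\frac{\omega_{k-1}}{D}>0,\qquad \Gamma:=-\frac{D_{k-1}D_{k-1}'}{D}\ge0 .
\]
From $\overline{E_{k-1}}E_k=D(-\Gamma+i\Omega)$ we get $\Omega+i\Gamma=D_{k-1}\ue^{i\gamma}$ with a function $\gamma$ taking values in $[0,\pi/2)$. Moreover, $\ph-\gamma$ differs from $\ph_{k-1}$ by a constant.

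For $\alpha\in\RR$ we write $\psi:=\ph-\alpha$, and we choose the unimodular constant $\zeta_\alpha$ so that $\zeta_\alpha E_k=-iD\ue^{i\psi}$. Our comparison functions are
\begin{equation}\label{eq:UWV}
\begin{aligned}
U_\alpha&:=\re(\zeta_\alpha E_k)=D\sin\psi,\\
W_\alpha&:=\re(\zeta_\alpha E_{k-1})=-\Omega\cos\psi-\Gamma\sin\psi=-D_{k-1}\cos(\psi-\gamma),\\
V_\alpha&:=W_{\alpha-\pi/2}=\Omega\sin\psi-\Gamma\cos\psi=D_{k-1}\sin(\psi-\gamma).
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:derivs}
W_\alpha'=U_\alpha,\qquad \partial_\alpha W_\alpha=-V_\alpha,\qquad \partial_\alpha U_\alpha=-V_\alpha'=-D\cos\psi .
\end{equation}
Note that $\zeta_0=\pm1$, so $W_0=\pm T_n^{(k-1)}$.

\medskip
For $0<\ell\le\pi$ consider the \emph{kernel}
\[
K_\ell(t):=\sin\bigl(\min\{t,\ell-t\}\bigr)\quad(0\le t\le\ell),\qquad K_\ell(t):=0\quad\text{otherwise}.
\]
It is concave on $[0,\ell]$. The function $A_\alpha:=D\,K_\pi(\ph-\alpha)$ is a single positive \emph{arch} of $U_\alpha$.

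\begin{definition}
Let $b\in(-1,0]$. A \emph{node system} $\yy$ is a finite sequence $0=y_0<y_1<\dots<y_r<\ph(b)$, where $r\ge0$. Put $\ell_j:=\min\{\pi,y_{j+1}-y_j\}$ for $j<r$, and $\ell_r:=\pi$. The \emph{sum of translates function} of $\yy$ is
\[
F(\yy,t):=\sum_{j=0}^rK_{\ell_j}(t-y_j)\qquad(0\le t\le\ph(b)).
\]
The node system of $P\in\PP_n$, where $P^{(k)}\not\equiv0$, consists of $0$ and of the numbers $\ph(x)$, with $x$ running over the zeros of $P^{(k)}$ in $(-1,b)$.
\end{definition}

For $j<r$ the maximum of $F(\yy,\cdot)$ on the arc $[y_j,y_{j+1}]$ is $\sin(\ell_j/2)$. The node system of $T_n$ is the equidistant one, $\ee=(0,\pi,2\pi,\dots)$. For it $F(\ee,t)=|\sin t|$, and all these maxima are equal to $1$.

Finally, let $\mu:=D/\ph'$, and write $\hat\mu:=\mu\circ\ph^{-1}$ and $\hat D:=D\circ\ph^{-1}$. For $c,z\ge0$ set
\[
G_c(t,z):=\hat\mu(t)\bigl(z-c/\hat D(t)\bigr)_+ .
\]
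The substitution $t=\ph(x)$ shows that for every measurable $f\ge0$
\begin{equation}\label{eq:transfer}
\int_{-1}^b\bigl(D(x)f(\ph(x))-c\bigr)_+dx=\int_0^{\ph(b)}G_c\bigl(t,f(t)\bigr)\,dt .
\end{equation}

\section{Monotonicity properties}\label{sec:monotone}

Here we record how the quantities just defined change as $x$ moves from $-1$ to $0$. Everything follows from Lemma \ref{lem:envelope}, since $s$ increases on this interval.

\begin{lemma}\label{lem:mono}
The following hold on $(-1,0]$.
\begin{abc}
\item For $0\le j\le n$ the functions $D_j$ and $D_j\ph_j'$ are non-increasing, $L_j\ge0$, and $L_j'\le-j/s$.
\item The function $\Omega/D$ is increasing.
\item The function $\mu$ is non-increasing, and it is strictly decreasing if $k\ge2$. Consequently $G_c(t,z)$ is non-increasing in $t\in(0,\ph(0)]$.
\end{abc}
\end{lemma}
\begin{proof}
Up to positive constant factors, $D_j\ph_j'$, $\Omega/D$ and $\mu$ are equal to
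\[
\bigl(s^{2j+1}D_j^2\bigr)^{-1/2},\qquad \bigl(s^{k-1/2}D^2\bigr)^{-1},\qquad \bigl(s^{(2k+1)/3}D^2\bigr)^{3/2},
\]
respectively. By Lemma \ref{lem:envelope}, the first bracket contains only positive powers of $s$, and the second only negative ones. The third contains only non-positive powers, and only negative ones if $k\ge2$. This gives all assertions except the bound on $L_j'$.

The function $s^jD_j^2$ is a sum of log-convex functions of $x$, hence it is log-convex. Therefore $-2L_j'\ge-j(\log s)''=2j(1+x^2)/s^2\ge 2j/s$.
\end{proof}

\begin{lemma}\label{lem:cot}
Let $0\le j\le n$, and let $\chi$ differ from $\ph_j$ by a constant. Then $\ph_j'+L_j\cot\chi$ is positive and non-increasing on $\{x\in(-1,0]:0<\chi(x)\le\pi/2\}$.
\end{lemma}
\begin{proof}
Positivity is clear. By Lemma \ref{lem:mono} (a), the derivative is
\[
\ph_j''+L_j'\cot\chi-\frac{L_j\ph_j'}{\sin^2\chi}\le\ph_j''-L_j\ph_j'=\frac{(D_j\ph_j')'}{D_j}\le0 .\qedhere
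\]
\end{proof}

The next lemma will determine the sign of the perturbation in Section \ref{sec:arc}.

\begin{lemma}\label{lem:ratio}
Let $\alpha\in\RR$ and $-1<\xi<\eta\le0$ satisfy $\gamma(\xi)<\psi(\xi)$ and $\psi(\eta)<\pi$. Suppose that $\psi(\xi)\le\pi/2$ or $\psi(0)\ge\pi$. Then $R:=V_\alpha/U_\alpha$ satisfies $0<R(\xi)\le R(\eta)$.
\end{lemma}
\begin{proof}
We omit the index $\alpha$. The function $\chi:=\psi-\gamma$ is increasing, so $0<\chi\le\psi<\pi$ on $[\xi,\eta]$, and $U,V>0$ there.

Where $\psi\le\pi/2$, differentiation of $W=-D_{k-1}\cos\chi$ gives $1/R=\ph_{k-1}'+L_{k-1}\cot\chi$. So $R$ is non-decreasing there by Lemma \ref{lem:cot}, which settles the case $\psi(\eta)\le\pi/2$.

Next let $\psi(\xi)\le\pi/2<\psi(\eta)$, and let $x_0$ be the point with $\psi(x_0)=\pi/2$. By \eqref{eq:UWV} we have $R=(\Omega-\Gamma\cot\psi)/D$, so Lemma \ref{lem:mono} (b) gives
\[
R(\xi)\le R(x_0)=(\Omega/D)(x_0)\le(\Omega/D)(\eta)\le R(\eta).
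\]

In the remaining case $\psi(\xi)>\pi/2$, and there is $x_1\in(\eta,0]$ with $\psi(x_1)=\pi$. On $[\xi,x_1]$ we have $V'=D\cos\psi<0$, and
\[
g:=U'/V'=\ph'+L\cot(\psi-\pi/2)
\]
is positive and non-increasing by Lemma \ref{lem:cot}. As $U(x_1)=0$ and $V(x_1)=\Gamma(x_1)\ge0$, it follows that $U(x)=\int_x^{x_1}g\,|V'|\le g(x)V(x)$. Hence $U^2R'=|V'|\,(gV-U)\ge0$.
\end{proof}

\section{Pointwise estimates}\label{sec:pointwise}

The bound on $\|P\|$ enters our comparison through one lemma. It rests on the fact that a polynomial cannot touch an equioscillating function of larger amplitude, even after both are differentiated.

\begin{lemma}[Schaeffer, Duffin]\label{lem:ellipse}
Let $P\in\PP_n$, $0\le j\le n$ and $x\in(-1,1)$. Then there is $\zeta\in\CC$ with $|\zeta|\le\|P\|$ and
\[
P^{(j)}(x)=\re\bigl(\zeta E_j(x)\bigr),\qquad P^{(j+1)}(x)=\re\bigl(\zeta E_{j+1}(x)\bigr).
\]
\end{lemma}
\begin{proof}
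Since $\omega_j(x)\ne0$, the two equations determine $\zeta$. Put $f:=\re(\zeta E_0)=|\zeta|\cos(n\theta+\arg\zeta)$ and $Q:=f-P$. Then $x$ is a multiple zero of $Q^{(j)}$. We show that this is impossible if $|\zeta|>\|P\|$.

As a function of $\theta$, $Q$ is a trigonometric polynomial of degree at most $n$ with $2n$ sign changes in a period. So its zeros are simple, which settles the case $j=0$. If $\zeta$ is real, then $Q\in\PP_n$ has $n$ simple real zeros, and the zeros of its derivatives are simple by Rolle's theorem.

Now let $j\ge1$ and $\zeta\notin\RR$. The $n$ extremal points of $f$ divide $(-1,1)$ into $n+1$ intervals, on which $f'$ has alternating signs. In each of them $Q'$ takes the sign of $f'$ at some point. For the inner intervals this holds because $f$ varies by $2|\zeta|>2\|P\|$, and for the two outer ones because $|f'|\to\infty$ at $\pm1$. So $Q'$ has at least $n$ distinct zeros, and $Q^{(j)}$ has at least $n+1-j$. As one of these is multiple, $Q^{(n+1)}=-\im\zeta\cdot\im E_{n+1}$ has a zero in $(-1,1)$. This contradicts $\re E_n\cdot\im E_{n+1}=\omega_n>0$.
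\end{proof}

From now on $P\in\PP_n$ satisfies $\|P\|\le1$, and we write
\[
u:=P^{(k)},\qquad w:=P^{(k-1)} .
\]
For $x\in(-1,0]$ and $|z|\le D(x)$ define
\[
h(x,z):=\Omega(x)\sqrt{1-z^2/D(x)^2}-\Gamma(x)z/D(x).
\]
This function decreases in $z\ge0$. By \eqref{eq:UWV},
\begin{equation}\label{eq:Wh}
W_\alpha(x)=h\bigl(x,U_\alpha(x)\bigr)\qquad\text{whenever }\pi/2\le\psi(x)\le\pi .
\end{equation}

\begin{corollary}\label{cor:pointwise}
\begin{abc}
\item For $0\le j\le n$ we have $|P^{(j)}|\le\|P\|D_j$. If $\|P\|<1$, then also $\bigl|\bigl(\arcsin(P^{(j)}/D_j)\bigr)'\bigr|<\ph_j'$.
\item Let $a=-1$, or let $a\in(-1,1)$ be a zero of $u$. If $|\ph(x)-\ph(a)|\le\pi/2$, then $|u(x)|\le D(x)\sin|\ph(x)-\ph(a)|$.
\item For $x\in(-1,0]$ we have $w(x)\le h(x,u(x))$.
\end{abc}
\end{corollary}
\begin{proof}
Insert $E_{j+1}=(-L_j+i\ph_j')E_j$ into Lemma \ref{lem:ellipse}. We find that $f:=P^{(j)}/D_j$ satisfies $f^2+(f'/\ph_j')^2\le\|P\|^2$, which gives (a).

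For $\|P\|<1$, assertion (b) follows by integration, since $u/D\to0$ at $a$. The case $\|P\|=1$ is a limit.

Finally, Lemma \ref{lem:ellipse} with $j=k-1$ says that $w(x)=\lambda W_\alpha(x)$ and $u(x)=\lambda U_\alpha(x)$ for some $\alpha\in\RR$ and $\lambda\in[0,1]$. By \eqref{eq:UWV} we get $(w+\Gamma u/D)^2/\Omega^2+u^2/D^2=\lambda^2\le1$ at $x$, whence (c).
\end{proof}

\section{The extremal node system}\label{sec:nodes}

In this section polynomials play no role. We solve the extremal problem for the sums of translates, and find that the equioscillating system $\ee$ is optimal for all levels $c$ at once.

\begin{prp}\label{prp:nodes}
Let $b\in(-1,0]$ and $c\ge0$. For every node system $\yy$
\[
\int_0^{\ph(b)}G_c\bigl(t,F(\yy,t)\bigr)\,dt\le\int_0^{\ph(b)}G_c\bigl(t,F(\ee,t)\bigr)\,dt .
\]
If $k\ge2$ and $c=0$, then equality implies $F(\yy,\cdot)=F(\ee,\cdot)$.
\end{prp}
\begin{proof}
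For $0<\beta<\pi/2$ put $S_\beta(\yy):=\{t:F(\yy,t)>\sin\beta\}$. We claim that
\begin{equation}\label{eq:count}
N_\beta(t):=\bigl|S_\beta(\ee)\cap[0,t]\bigr|-\bigl|S_\beta(\yy)\cap[0,t]\bigr|\ge0\qquad(0\le t\le\ph(b)).
\end{equation}
The components of $S_\beta(\yy)$ have length at most $\pi-2\beta$. They are at distance at least $2\beta$ from each other, and at least $\beta$ from $0$. So, if exactly $i\ge1$ of them meet $[0,t]$, then
\[
\bigl|S_\beta(\yy)\cap[0,t]\bigr|\le\min\bigl\{i(\pi-2\beta),\ t-(2i-1)\beta\bigr\}.
\]
The measure of $S_\beta(\ee)\cap[0,t]$ is at least the first of these two numbers if $t\ge i\pi-\beta$, and at least the second one otherwise. This proves \eqref{eq:count}.

Let $g_\beta$ be equal to $\hat\mu$ where $\hat D\sin\beta>c$, and to $0$ elsewhere. By Lemma \ref{lem:mono} it is non-negative and non-increasing. Also,
\[
\int_0^{\ph(b)}G_c\bigl(t,F(\yy,t)\bigr)\,dt=\int_0^{\pi/2}\Bigl(\int_{S_\beta(\yy)}g_\beta(t)\,dt\Bigr)\cos\beta\,d\beta .
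\]
Since $N_\beta=0$ on $[0,\beta]$, integration by parts gives
\[
\int_{S_\beta(\ee)}g_\beta-\int_{S_\beta(\yy)}g_\beta=g_\beta(\ph(b))\,N_\beta(\ph(b))+\int_0^{\ph(b)}N_\beta\,d(-g_\beta)\ge0,
\]
and the inequality follows.

If $k\ge2$ and $c=0$, then $g_\beta=\hat\mu$ is strictly decreasing. So equality forces $N_\beta\equiv0$ for almost every $\beta$, and the two continuous functions $F(\yy,\cdot)$ and $F(\ee,\cdot)$ coincide.
\end{proof}

\section{Local properties near the midpoint}\label{sec:centre}

Lemma \ref{lem:ratio} leaves out the second half of an arch that reaches beyond $x=0$. We treat this situation separately here. \emph{In this section and the next we assume that $n\ge k+2$.}

\begin{lemma}\label{lem:central}
Put $\sigma:=D(0)\ph'(0)$. If $x\le0$ and $\ph(x)\ge\ph(0)-\pi/2$, then
\[
D_{k+1}(x)\le2\sigma\qquad\text{and}\qquad\frac{\Omega\ph'}{D}(x)\ge\frac34 .
\]
\end{lemma}
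\begin{proof}
We first show that $|x|\le z:=(2k+2)^{-1/2}$, by Sturm's comparison argument. The even functions $C:=D\cos(\ph-\ph(0))$ and $q(t):=1-(2k+2)t^2$ solve
\[
\bigl(s^{k+1/2}f'\bigr)'+\lambda s^{k-1/2}f=0
\]
with $\lambda=n^2-k^2$ (by \eqref{eq:ode}) and with $\lambda=4k+4\le n^2-k^2$, respectively. If $C$ were positive on $[-z,0]$, then $s^{k+1/2}(Cq'-C'q)$ would be non-decreasing there, positive at $-z$, and zero at $0$. This is absurd, so $\ph(-z)\le\ph(0)-\pi/2$. Thus $|x|\le z$, that is,
\begin{equation}\label{eq:small}
x^2/s\le1/(2k+1).
\end{equation}

Since $D'(0)=0$, we have $D_{k+1}(0)=\sigma$. Lemma \ref{lem:envelope} and \eqref{eq:small} now give
\[
D_{k+1}(x)\le\sigma s^{-k-1/2}\le\sigma\Bigl(1+\frac1{2k+1}\Bigr)^{k+1/2}\le\sigma\sqrt{\ue}\le2\sigma .
\]
Next divide \eqref{eq:ode}, with $j=k$, by $E_k$ and take real parts. Using $-sL'\ge k$, completing the square and applying \eqref{eq:small}, we obtain
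\[
s\ph'^2=n^2-k^2-sL'+sL^2+(2k+1)xL\ge n^2-k^2+k-\frac{2k+1}4 .
\]
By \eqref{eq:wronski}, $\Omega\ph'/D=\ph'^2\omega_{k-1}/\omega_k=s\ph'^2/(n^2-(k-1)^2)$. Hence
\[
1-\frac{\Omega\ph'}{D}\le\frac{3(2k-1)}{4(n^2-(k-1)^2)}\le\frac{3(2k-1)}{4(6k+3)}<\frac14 .\qedhere
\]
\end{proof}

\begin{prp}\label{prp:central}
Let $-1<\xi<b\le0$, and let $\alpha$ be such that $\psi(\xi)\ge\pi/2$ and $\psi(0)\le\pi$. Suppose that $u\ge0$ on $[\xi,b]$ and that $w(\xi)=W_\alpha(\xi)$. Then for every $c\ge0$
\[
\int_\xi^b(u-c)_+\le\int_\xi^b(U_\alpha-c)_+ .
\]
\end{prp}
\begin{proof}
We omit the index $\alpha$. Lemma \ref{lem:central} applies on $[\xi,0]$. On this interval $U\ge0$ and
\begin{equation}\label{eq:slope}
-U'=DL\sin\psi-D\ph'\cos\psi\ge D\ph'\sqrt{1-U^2/D^2},
\end{equation}
so $U$ is strictly decreasing. Put $\Delta(c):=\int_\xi^b\bigl((u-c)_+-(U-c)_+\bigr)$.

\medskip\noindent{\it Step 1.} At any point of $[\xi,b]$ where $w>W$, Corollary \ref{cor:pointwise} (c) and \eqref{eq:Wh} give $h(x,u)>h(x,U)$, hence $(w-W)'=u-U<0$. As $w(\xi)=W(\xi)$, it follows that $w\le W$ on $[\xi,b]$. In particular $\Delta(0)\le0$.

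The function $\Delta$ is continuous and vanishes for large $c$. Suppose, for a contradiction, that it has a positive maximum at some $v>0$. Then $B:=\{x\in[\xi,b]:u(x)>v\}$ is non-empty, and $u$ takes the value $v$ only finitely often. So $\Delta$ is differentiable at $v$, and $\Delta'(v)=0$ means that $B$ and $\{x\in[\xi,b]:U(x)>v\}$ have the same measure.

Put $x_1:=\xi+|B|$. If $x_1=b$, then $\Delta(v)=\Delta(0)\le0$. Hence $x_1<b$ and $U(x_1)=v$. Let
\[
x_2:=\sup B\ge x_1,\qquad Z:=[\xi,x_2]\setminus B,\qquad I:=\int_{x_1}^{x_2}U .
\]
Then $|Z|=x_2-x_1$, and
\begin{equation}\label{eq:Delta}
\Delta(v)=\int_Bu-\int_\xi^{x_1}U=I-\bigl(W(x_2)-w(x_2)\bigr)-\int_Zu .
\end{equation}

\medskip\noindent{\it Step 2.} We show that $W(x_2)-w(x_2)\ge\frac34I$. Since $u(x_2)\ge v$, Corollary \ref{cor:pointwise} (c), \eqref{eq:Wh} and $\Gamma\ge0$ give
\[
W(x_2)-w(x_2)\ge h\bigl(x_2,U(x_2)\bigr)-h(x_2,v)\ge\frac{\Omega(x_2)}{D(x_2)^2}\int_{U(x_2)}^v\frac{z\,dz}{\sqrt{1-z^2/D(x_2)^2}} .
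\]
Substitute $z=U(x)$ with $x\in[x_1,x_2]$. Both $D$ and $D\ph'$ are non-increasing, so \eqref{eq:slope} gives $|U'(x)|\ge(D\ph')(x_2)\sqrt{1-z^2/D(x_2)^2}$. Thus the right-hand side is at least $(\Omega\ph'/D)(x_2)\,I$, and Lemma \ref{lem:central} applies.

\medskip\noindent{\it Step 3.} We show that $\int_Zu\ge\frac14I$. The set $Z$ has finitely many components, and $u=v$ at the right endpoint of each non-degenerate one. On $Z$ we have $u\ge0$ and $|u'|\le D_{k+1}\le2\sigma$. So a component of length $\ell$ contributes at least
\[
f(\ell):=\int_0^\ell(v-2\sigma r)_+\,dr .
\]
The function $f$ is concave and $f(0)=0$, so it is subadditive. Therefore
\[
\int_Zu\ge f(|Z|)\ge\min\Bigl\{\frac{v|Z|}2,\ \frac{v^2}{4\sigma}\Bigr\}.
\]
On the other hand, $I\le v|Z|$. Moreover, $\beta:=\pi-\psi(x_1)\in[0,\pi/2]$ satisfies $\sin\beta=v/D(x_1)$, so Lemma \ref{lem:mono} yields
\[
I=\int_{x_1}^{x_2}\mu\,\ph'\sin\psi\le\mu(x_1)(1-\cos\beta)\le\mu(x_1)\sin^2\beta=\frac{v^2}{(D\ph')(x_1)}\le\frac{v^2}\sigma .
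\]
This proves the claim of Step 3.

By \eqref{eq:Delta}, Steps 2 and 3 give $\Delta(v)\le0$, a contradiction.
\end{proof}

\section{Perturbation on a single arc}\label{sec:arc}

We now prove that on an arc without zeros, however long, $P^{(k)}$ achieves no more than one kernel placed at the initial point. The comparison is no longer pointwise. We obtain it by sliding the kernel to the right.

\begin{prp}\label{prp:arc}
Let $-1\le a<b\le0$, where $a=-1$ or $u(a)=0$, and suppose that $u$ has no zero in $(a,b)$. Then for every $c\ge0$
\[
\int_a^b(|u|-c)_+\le\int_a^b\bigl(A_{\ph(a)}-c\bigr)_+ .
\]
\end{prp}
\begin{proof}
We may assume that $u>0$ on $(a,b)$ and, by continuity, that $\|P\|<1$ and $c>0$. Put $\alpha_0:=\ph(a)\ge0$.

\medskip\noindent{\it Step 1.} We define a moving node $\alpha(\xi)$. For $\xi\in(a,b]$ let
\[
\chi(\xi):=\arccos\bigl(-w(\xi)/D_{k-1}(\xi)\bigr)\in(0,\pi),\qquad\alpha(\xi):=\ph(\xi)-\gamma(\xi)-\chi(\xi).
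\]
By \eqref{eq:UWV}, $w(\xi)=W_{\alpha(\xi)}(\xi)$ and $V_{\alpha(\xi)}(\xi)>0$. Corollary \ref{cor:pointwise} (a) gives $\alpha'=\ph_{k-1}'-\chi'>0$. Differentiating the identity for $w$ and using \eqref{eq:derivs}, we get
\begin{equation}\label{eq:speed}
\alpha'(\xi)=\frac{U_{\alpha(\xi)}(\xi)-u(\xi)}{V_{\alpha(\xi)}(\xi)} .
\end{equation}
In particular $U_{\alpha(\xi)}(\xi)>u(\xi)\ge0$. Since $0<\gamma+\chi<3\pi/2$, it follows that
\begin{equation}\label{eq:range}
\gamma(\xi)<\ph(\xi)-\alpha(\xi)<\pi .
\end{equation}

Because $\chi\ge\arccos\|P\|>0$, we have $\alpha(\xi)<\alpha_0$ for $\xi$ close to $a$. Let $\xi_0\in(a,b]$ be the point where $\alpha$ takes the value $\alpha_0$, and let $\xi_0:=b$ if there is none. We claim that
\begin{equation}\label{eq:initial}
u\le A_{\alpha_0}\qquad\text{on }(a,\xi_0).
\end{equation}
Where $\ph-\alpha_0\le\pi/2$, this is Corollary \ref{cor:pointwise} (b). At any other point $\xi\in(a,\xi_0)$ we have $\pi/2<\ph(\xi)-\alpha_0<\ph(\xi)-\alpha(\xi)<\pi$, so $u(\xi)<U_{\alpha(\xi)}(\xi)<A_{\alpha_0}(\xi)$. This proves \eqref{eq:initial}, and with it the proposition if $\xi_0=b$. From now on let $\xi_0<b$.

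\medskip\noindent{\it Step 2.} For $\xi\in[\xi_0,b]$ we follow $u$ up to $\xi$, and the translated arch after that:
\[
J(\xi):=\int_a^\xi(u-c)_++H\bigl(\xi,\alpha(\xi)\bigr),\qquad\text{where}\quad H(\xi,\alpha):=\int_\xi^b(A_\alpha-c)_+ .
\]
By \eqref{eq:initial} we have $J(\xi_0)\le\int_a^b(A_{\alpha_0}-c)_+$. So it suffices to prove that $J(b)\le J(\xi_0)$.

By \eqref{eq:ode}, every critical point of $U_\alpha$ at which $U_\alpha>0$ is a strict local maximum. Hence $\{A_\alpha>c\}$ is an interval, and $\{A_\alpha=c\}$ has at most two points. It follows that $H$ is continuously differentiable, with $\partial_\xi H=-(A_\alpha(\xi)-c)_+$ and
\begin{equation}\label{eq:dH}
\partial_\alpha H(\xi,\alpha)=-\int_{Y}V_\alpha',\qquad Y:=\{x\in(\xi,b):A_\alpha(x)>c\}.
\end{equation}

Let $\xi_1$ be the smallest $\xi\in[\xi_0,b]$ such that
\begin{equation}\label{eq:stop}
\ph(\xi)-\alpha(\xi)\ge\pi/2\qquad\text{and}\qquad\ph(0)-\alpha(\xi)\le\pi,
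\end{equation}
and let $\xi_1:=b$ if there is none. If $\xi_1<b$, then Proposition \ref{prp:central}, applied with $\xi_1$ and $\alpha(\xi_1)$, says precisely that $J(b)\le J(\xi_1)$. It remains to show that $J'\le0$ on $(\xi_0,\xi_1)$.

\medskip\noindent{\it Step 3.} Fix $\xi\in(\xi_0,\xi_1)$, and abbreviate $\alpha:=\alpha(\xi)>0$, $U:=U_\alpha$ and $V:=V_\alpha$. By \eqref{eq:range} we have $A_\alpha(\xi)=U(\xi)$, so
\[
J'(\xi)=(u(\xi)-c)_+-(U(\xi)-c)_++\alpha'(\xi)\,\partial_\alpha H(\xi,\alpha).
\]

Suppose first that $U(\xi)\le c$. Then the first two terms vanish, and so does the third if $Y$ is empty. If $Y$ is not empty, then the interval $\{A_\alpha>c\}$ lies to the right of $\xi$. By \eqref{eq:dH}, $\partial_\alpha H(\xi,\alpha)$ is then the derivative with respect to $\alpha$ of
\[
\int_{-1}^b(A_\alpha-c)_+=\int_0^{\min\{\pi,\,\ph(b)-\alpha\}}G_c(\alpha+t,\sin t)\,dt .
\]
This integral is non-increasing in $\alpha$ by Lemma \ref{lem:mono} (c). Hence $J'(\xi)\le0$.

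Suppose now that $U(\xi)>c$. Then $Y=(\xi,\eta)$ for some $\eta\le b$ with $U(\eta)\ge c$ and $\ph(\eta)-\alpha<\pi$, and $\partial_\alpha H(\xi,\alpha)=V(\xi)-V(\eta)$. Since $0\le u(\xi)\le U(\xi)$, convexity gives $(u(\xi)-c)_+\le u(\xi)\bigl(1-c/U(\xi)\bigr)$. Together with \eqref{eq:speed}, this leads to
\[
J'(\xi)\le\bigl(U(\xi)-u(\xi)\bigr)\Bigl(\frac c{U(\xi)}-\frac{V(\eta)}{V(\xi)}\Bigr)\le\bigl(U(\xi)-u(\xi)\bigr)\Bigl(\frac{U(\eta)}{U(\xi)}-\frac{V(\eta)}{V(\xi)}\Bigr).
\]
At $\xi$, \eqref{eq:range} holds and \eqref{eq:stop} fails. So Lemma \ref{lem:ratio} applies, and shows that the last factor is non-positive. Again $J'(\xi)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and a consequence}\label{sec:summary}

We first restate the main inequality in terms of node systems, as a two-step estimate.

\begin{thm}\label{thm:concise}
Let $n\ge k+2$, $b\in(-1,0]$ and $c\ge0$. Let $P\in\PP_n$ satisfy $\|P\|\le1$ and $P^{(k)}\not\equiv0$, and let $\yy$ be its node system. Then
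\[
\int_{-1}^b\bigl(|P^{(k)}|-c\bigr)_+\le\int_{-1}^b\bigl(D\,F(\yy,\ph)-c\bigr)_+\le\int_{-1}^b\bigl(|T_n^{(k)}|-c\bigr)_+ .
\]
\end{thm}
\begin{proof}
The first inequality holds separately on each of the intervals into which the zeros of $u$ divide $[-1,b]$. If $j<r$ and $y_{j+1}-y_j\le\pi$, then Corollary \ref{cor:pointwise} (b), applied at both endpoints, gives $|u|\le D\,K_{\ell_j}(\ph-y_j)$ on the corresponding interval. In all other cases $\ell_j=\pi$, and Proposition \ref{prp:arc} applies.

In view of \eqref{eq:Tphase} and \eqref{eq:transfer}, the second inequality is Proposition \ref{prp:nodes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $P(x)$ by $P(-x)$, we see that in (b) it suffices to treat $[-1,b]$. Part (a) follows from (b) with $b=0$.

Let $z_i:=\cos(i\pi/n)$ for $i=0,\dots,n$, and let $l_i\in\PP_n$ be the fundamental Lagrange polynomials of these points. The leading coefficient $\lambda_i$ of $l_i$ has the sign $(-1)^i=T_n(z_i)$.

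\medskip\noindent{\it Step 1.} Let $n\ge k+2$. There is a positive measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:repr}
\Phi(t)=\Phi(0)+\int(t-c)_+\,d\nu(c).
\end{equation}
So (b) follows from Theorem \ref{thm:concise}, the case $P^{(k)}\equiv0$ being trivial.

\medskip\noindent{\it Step 2.} Let again $n\ge k+2$, let $\Phi$ be strictly increasing, and suppose that equality holds in \eqref{eq:main}. The function
\[
c\mapsto\int_{-1}^1\bigl((|T_n^{(k)}|-c)_+-(|u|-c)_+\bigr)
\]
is continuous and non-negative, and it vanishes $\nu$-almost everywhere. Since $0$ lies in the support of $\nu$, it vanishes at $c=0$. By (b), the integrals of $|u|$ and of $|T_n^{(k)}|$ then agree on each half of $[-1,1]$.

If $k=1$, then $P$ has total variation $2n$. Its graph consists of at most $n$ monotone pieces, so $P$ takes the values $\pm1$ alternately at $n+1$ points, and $P=\pm T_n$.

If $k\ge2$, we use that equality holds throughout the proof of Theorem \ref{thm:concise} with $b=0$ and $c=0$. By Proposition \ref{prp:nodes} we have $F(\yy,t)=|\sin t|$ on $[0,\ph(0)]$. As $\ph(0)>\pi$, this forces $y_1=\pi$. So $u$ and $T_n^{(k)}$ have the same first zero $x_1$ in $(-1,0)$. Equality on $[-1,x_1]$ means that
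\[
|w(x_1)-w(-1)|=\int_{-1}^{x_1}|T_n^{(k)}|=|T_n^{(k-1)}(-1)|+|T_n^{(k-1)}(x_1)|,
\]
because $T_n^{(k-1)}$ changes sign in $(-1,x_1)$. Corollary \ref{cor:pointwise} (c), applied to $\pm P$, gives $|w(x_1)|\le\Omega(x_1)=|W_0(x_1)|=|T_n^{(k-1)}(x_1)|$. Therefore
\[
\Bigl|\sum_{i=0}^nP(z_i)\,l_i^{(k-1)}(-1)\Bigr|=|w(-1)|\ge|T_n^{(k-1)}(-1)| .
\]
By Rolle's theorem $l_i^{(k-1)}$ has no zero in $(-\infty,-1]$. So the numbers $l_i^{(k-1)}(-1)$ are non-zero and alternate in sign, and the right-hand side is the sum of their moduli. It follows that $P=\pm T_n$.

\medskip\noindent{\it Step 3.} It remains to treat $k\in\{n-1,n\}$. Write $P(x)=a_nx^n+a_{n-1}x^{n-1}+\cdots$. Since $\sum z_i=0$, we have
\[
a_n=\sum_{i=0}^n\lambda_iP(z_i),\qquad a_n\pm a_{n-1}=\sum_{i=0}^n(1\pm z_i)\lambda_iP(z_i).
\]
The first formula gives Chebyshev's inequality $|a_n|\le2^{n-1}$, with equality only for $\pm T_n$. This settles the case $k=n$.

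Let $k=n-1\ge1$. The second formula gives the classical bound $|a_n|+|a_{n-1}|\le2^{n-1}$. If equality holds, then $P$ agrees with one of $\pm T_n$ at all the points $z_i$, except possibly one endpoint. Both polynomials also have a critical point at $z_1$, so again $P=\pm T_n$.

Put $\lambda:=2^{1-n}|a_n|$ and $M:=2^{n-1}(n-1)!$. Then $|T_n^{(n-1)}(x)|=Mn|x|$, while $|P^{(n-1)}(x)|\le\lambda Mn|x|+(1-\lambda)M$, with strict inequality unless $P=\pm T_n$. By convexity,
\[
\Phi\bigl(|P^{(n-1)}(x)|\bigr)\le\lambda\Phi(Mn|x|)+(1-\lambda)\Phi(M).
\]
The mean of $n|x|$ over $[-1,b]$ is at least $n/2\ge1$. By Jensen's inequality, the mean of $\Phi(Mn|x|)$ is therefore at least $\Phi(M)$. This gives (b) and (c).
\end{proof}

The middle term in Theorem \ref{thm:concise} retains information on the zeros of $P^{(k)}$. For example, it yields a better bound when there are few of them.

\begin{corollary}
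Let $n\ge k+2$, and let $P$ and $\Phi$ be as in Theorem \ref{thm:main}, with $\Phi(0)=0$. Denote the zeros of $T_n^{(k)}$ by $x_1<x_2<\cdots$. If $P^{(k)}$ has at most $r$ zeros in $(-1,0)$ and $x_{r+1}\le0$, then
\[
\int_{-1}^0\Phi\bigl(|P^{(k)}|\bigr)\le\int_{-1}^{x_{r+1}}\Phi\bigl(|T_n^{(k)}|\bigr).
\]
\end{corollary}
\begin{proof}
The set $S_\beta(\yy)$ now has measure at most $(r+1)(\pi-2\beta)$. So \eqref{eq:count} remains true when $S_\beta(\ee)$ is replaced by $S_\beta(\ee)\cap[0,(r+1)\pi]$. The rest of the proof of Proposition \ref{prp:nodes} is unchanged, and we conclude by Theorem \ref{thm:concise} and \eqref{eq:repr}.
\end{proof}

\section{An application: Markov's inequality in integral norms}\label{sec:appl}

We close with two special choices of $\Phi$. For powers, part (b) of Theorem \ref{thm:main} allows us to insert a weight, such as the Chebyshev weight $(1-x^2)^{-1/2}$.

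\begin{corollary}
Let $\rho:[0,1)\to[0,\infty)$ be non-decreasing and integrable, and let $1\le q<\infty$ and $1\le k\le n$. Then every $P\in\PP_n$ satisfies
\[
\Bigl(\int_{-1}^1|P^{(k)}(x)|^q\rho(|x|)\,dx\Bigr)^{1/q}\le\|P\|\,\Bigl(\int_{-1}^1|T_n^{(k)}(x)|^q\rho(|x|)\,dx\Bigr)^{1/q}.
\]
For $\rho\equiv1$, equality holds exactly for the constant multiples of $T_n$.
\end{corollary}
\begin{proof}
We may assume that $\|P\|=1$. Up to finitely many points, each non-empty set $\{x:\rho(|x|)>\tau\}$ has the form $[-1,b]\cup[-b,1]$ with $b\in(-1,0]$. Apply Theorem \ref{thm:main} (b) with $\Phi(t)=t^q$, and integrate over $\tau>0$. The last assertion is part (c) of the same theorem.
\end{proof}

Finally, the choice $\Phi(t)=\sqrt{1+t^2}$ in Theorem \ref{thm:main} answers the question of Erd\H os on the longest graph for all derivatives.

\begin{corollary}
Let $0\le j<n$. Among all $P\in\PP_n$ with $\|P\|\le1$, the graph of $P^{(j)}$ over $[-1,1]$ has maximal length exactly when $P=\pm T_n$.
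\end{corollary}

\end{document}
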